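\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Heawood problem for $r$-fold points]{A sharp bound in the Heawood problem \\ for $r$-fold points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r$ be a prime power and $(r-1)d\le rk$. By the $r$-fold van Kampen--Flores theorem, any continuous map from the $k$-skeleton of the $(d+2)(r-1)$-simplex to $\R^d$ identifies points of $r$ pairwise disjoint faces. The $r$-fold Heawood problem asks how large the simplex must be when $\R^d$ is replaced by a $d$-manifold $M$. The known bound, due to Goaoc, Mabillard, Pat\'ak, Pat\'akov\'a, Tancer and Wagner, grows linearly with the $k$-th Betti number of $M$. We prove that \emph{outside K\"uhnel's case $r=2$, $d=2k$, the same simplex works for every $M$}. For $k<d$ this is sharp for every $M$. In the critical dimension we show that a counterexample would have a non-zero Gram tensor with respect to the $r$-fold intersection form, and that this tensor is always zero for $r\ge3$.
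\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s:intr}

\subsection*{Main results}

By the theorem of van Kampen and Flores, the $k$-skeleton of the $(2k+2)$-simplex does not embed into $\R^{2k}$. On the other hand, every $k$-dimensional complex embeds into some $2k$-dimensional manifold. How complicated the manifold has to be is the subject of the Heawood inequality for $k=1$, and of K\"uhnel's conjecture \cite{Ku94} for $k>1$.

Goaoc, Mabillard, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite[\S1.2]{GMP+} extended this problem from double points to $r$-fold points. We write
\begin{itemize}[nosep]
\item $\Delta_n$ for the $n$-dimensional simplex, and $\Delta_n^k$ for its $k$-skeleton;
\item $[t]^{*k+1}$ for the join of $k+1$ copies of a $t$-point set.
\end{itemize}
A map $f\colon K\to M$ of a simplicial complex is an \textbf{\emph{almost $r$-embedding}} if $f\sigma_1\cap\ldots\cap f\sigma_r=\varnothing$ whenever $\sigma_1,\ldots,\sigma_r$ are pairwise disjoint faces of $K$. The \emph{$r$-fold Heawood problem} is the following one.

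\emph{Let $r$ be a prime power and $(r-1)d\le rk$. Given a $d$-dimensional manifold $M$, what is the largest $n$ for which $\Delta_n^k$ has an almost $r$-embedding to $M$?}

The case $r=2$, $d=2k$ is K\"uhnel's problem for almost embeddings, and we add nothing to it. In all other cases we obtain a bound independent of $M$. For $k<d$ this bound is the exact answer (Theorem~\ref{t:skel}).

\smallskip
\emph{Notation and conventions.}
Throughout, $r\ge2$ and $k,d\ge1$ are integers. Complexes are finite and simplicial, and maps are continuous. Manifolds are topological and non-empty; they may be non-compact or non-orientable, and may have boundary. Coefficients of (co)homology are integers unless indicated. We call $(r,k,d)$ \textbf{\emph{admissible}} if
\[
(r-1)d\le rk\qquad\text{and}\qquad (r,d)\ne(2,2k).
\]

\begin{theorem}[Skeleton]\label{t:skel}
Let $r$ be a prime power and let $(r,k,d)$ be admissible. If $\Delta_n^k$ has an almost $r$-embedding to a $d$-manifold $M$, then
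\[
n<(d+2)(r-1).
\]
The converse holds for every $M$ if $k<d$, and for $M=S^d$ if $k=d$.
\end{theorem}

\begin{theorem}[Joinpower]\label{t:join}
Let $r$ be a prime power and let $(r,k,d)$ be admissible. Then $[2r-1]^{*k+1}$ has no almost $r$-embedding to any $d$-manifold.
\end{theorem}

We call the dimension $d$ \emph{critical} if $(r-1)d=rk$, that is, if $k=(r-1)m$ and $d=rm$ for an integer $m$. In this dimension the independence of $M$ extends to all highly connected complexes.

\begin{theorem}[Reduction to $\R^d$]\label{t:red}
Let $r\ge3$, $m\ge2$, $k=(r-1)m$ and $d=rm$. A $(k-1)$-connected $k$-complex has an almost $r$-embedding to a given $d$-manifold if and only if it has an almost $r$-embedding to $\R^d$.
\end{theorem}

The connectivity assumption cannot be dropped.

\begin{example}[proved in \S\ref{s:example}]\label{e:blow}
There is a simply connected $4$-complex that has an almost $3$-embedding to some closed $6$-manifold, but not to $\R^6$.
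\end{example}

For $M=\R^d$ Theorem~\ref{t:skel} is the $r$-fold van Kampen--Flores theorem of Sarkaria \cite{Sa91} and Volovikov \cite{Vo96}, in the form given in \cite{BFZ14}. For $M=\R^d$ Theorem~\ref{t:join} is the colored Tverberg theorem going back to Vre\'cica and \v Zivaljevi\'c \cite{VZ94}.

Let $r$ be a power of a prime $p$, let $(r-1)d\le rk$, and put $\beta:=\dim H_k(M;\Z_p)$. Volovikov \cite{Vo96} showed that a map $\Delta_{rk+2r-2}^k\to M$ to a compact $d$-manifold is not an almost $r$-embedding \emph{provided that it induces zero on $H_k(\,\cdot\,;\Z_p)$}; see also \cite[Theorem~4]{GMP+}. For arbitrary almost $r$-embeddings $\Delta_n^k\to M$ it was deduced in \cite[Theorem~3]{GMP+} that
\[
n\le\bigl((r-2)k+2r-2\bigr)\binom{rk+2r-2}{k}\beta+(2r-2)k+4r-4 .
\]
This was later improved for $r=2$, $d=2k$, for example in \cite{PT19,DS22}. For $r\ge3$ we know of no improvement. Theorem~\ref{t:skel} shows that for admissible triples neither Volovikov's assumption nor the Betti number is needed. For instance, for $(r,k,d)=(3,4,6)$ it replaces $n\le14560\beta+24$ by the sharp bound $n\le15$.

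\subsection*{The two parts of the proof in the critical dimension}

Suppose that $d$ is critical and that $K$ is a $(k-1)$-connected $k$-complex. Then $K$ is homotopy equivalent to a wedge of $k$-spheres. So $H^{rk}(K^r)$ is the group of $r$-linear forms on $H_k(K)$.

Let $M$ be an oriented $d$-manifold without boundary. Let $\omega\in H^d(M\times M)$ be the image of the Thom class of the diagonal. Write $p_{1j}$ for the projection of an $r$-th Cartesian power to the product of the first and the $j$-th factors. The \textbf{\emph{Gram tensor}} of a map $f\colon K\to M$ is
\[
A(f):=\prod_{j=2}^r p_{1j}^*(f\times f)^*\omega\ \in\ H^{rk}(K^r).
\]
Up to sign, its value on $z_1,\ldots,z_r\in H_k(K)$ is the $r$-fold intersection number of $f_*z_1,\ldots,f_*z_r$ in $M$.

The \emph{deleted product} $K^r_\Delta\subset K^r$ is the union of the products of $r$ pairwise disjoint faces. Put
\[
W:=\{x\in\R^r\ :\ x_1+\ldots+x_r=0\}.
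\]
The symmetric group $\Sigma:=\Sigma_r$ acts on $K^r_\Delta$ and on $W$ by permuting coordinates.

\begin{theorem}[Non-triviality; proved in \S\ref{s:nontr}]\label{t:nontr}
Let $d$, $K$, $M$ be as above, and suppose that there is no $\Sigma$-equivariant map $K^r_\Delta\to W^d-0$. Then $A(f)\ne0$ for every almost $r$-embedding $f\colon K\to M$.
\end{theorem}

\begin{lemma}[Vanishing]\label{l:van}
Let $d$, $K$, $M$ be as above, and let $r\ge3$. Then $A(f)=0$ for every map $f\colon K\to M$.
\end{lemma}

\begin{proof}
The cohomology of $K\times K$ is concentrated in degrees $0$, $k$ and $2k$. Since $r\ge3$, we have $k<d<2k$. Hence $(f\times f)^*\omega=0$.
\end{proof}

\begin{lemma}[Orientation]\label{l:or}
Let $(r,k,d)$ be admissible. If a $(k-1)$-connected complex has an almost $r$-embedding to a $d$-manifold, then it has one to a connected oriented $d$-manifold without boundary.
\end{lemma}

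\begin{proof}
Attach an open collar to the boundary. If $k=1$, then $d=1$, so the manifold is orientable. If $k\ge2$, then the complex is simply connected, so the map lifts to the orientation cover. A lift of an almost $r$-embedding is an almost $r$-embedding. Finally, take the component containing the image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:red}]
The `if' part holds because every $d$-manifold contains a copy of $\R^d$. Conversely, suppose that the given complex $K$ has an almost $r$-embedding to a $d$-manifold. By Lemmas~\ref{l:or} and~\ref{l:van} and Theorem~\ref{t:nontr} there is a $\Sigma$-equivariant map $K^r_\Delta\to W^d-0$. It remains to apply the following theorem, proved for $m\ge3$ in \cite[Theorem~7]{MW15}, and for $m=2$ in \cite[Theorem~1.5 and the reformulations following it]{AMS+}.

\emph{Let $m\ge2$ and $m+r\ge5$. If $K$ is an $(r-1)m$-complex and there is a $\Sigma$-equivariant map $K^r_\Delta\to W^{rm}-0$, then $K$ has an almost $r$-embedding to $\R^{rm}$.}
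\end{proof}

Theorems~\ref{t:skel} and~\ref{t:join} are proved in \S\ref{s:main}, where we also treat the dimensions below the critical one.

\section{Idea of proof and corollaries}\label{s:idea}

\begin{remark}[Idea of proof and earlier arguments]\label{r:idea}
(a) For $r=2$ the tensor $A(f)$ is a Gram matrix of the intersection form. Pat\'ak and Tancer \cite{PT19} showed that for an almost embedding this matrix has to compensate the van Kampen obstruction. In particular, for $r=2$ and compact PL manifolds Theorem~\ref{t:nontr} follows from their work. The scheme of first proving a non-triviality property of the Gram matrix, and then studying the matrix separately, is used in \cite{FK19,PT19,DS22}. There the second step is a lower bound for the rank. We use the same scheme for $r$-linear forms, and the second step becomes Lemma~\ref{l:van}.

(b) The main point for $r\ge3$ is that the Gram tensor is the \emph{only} contribution of $M$ to the obstruction. A priori there are also torsion contributions, coming for example from characteristic classes of $M$. We exclude them all at once. We pull the equivariant class of the diagonal of $M^r$ back to $K^r$, and show that the result agrees with the Euclidean class on the set of tuples having a coordinate at the base point. Relative to this set, $K^r$ has cohomology only in degree $rk$. So the difference of the two classes is detected by ordinary cohomology, where it equals $\pm A(f)$.

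(c) Equivariant cohomology was applied to Tverberg-type theorems for manifolds by Volovikov \cite{Vo96}, and by Blagojevi\'c, Matschke and Ziegler \cite{BMZ11}. The latter paper studies the diagonal of the join $M^{*r}$, and uses that the cohomology of $M^{*r}$ vanishes in high degrees when $M$ has small cohomological dimension. In Lemma~\ref{l:sub} we use instead that the cohomology of $K^{*r}$ vanishes in low degrees, which requires nothing of $M$. Lemma~\ref{l:constr} is a cohomological form of the constraint argument of Gromov \cite{Gr10} and Blagojevi\'c, Frick and Ziegler \cite{BFZ14}.
\end{remark}

\begin{remark}[Corollaries]\label{r:cor}
Let $M$ be any $d$-manifold. In (a) and (b), let $r$ be a prime power and let $(r,k,d)$ be admissible.

(a) Tur\'an type result. \emph{If a $k$-complex on $n$ vertices has an almost $r$-embedding to $M$, then it has at most $Cn^{k+1-(2r-1)^{-k}}$ faces of dimension $k$, where $C$ depends only on $r$ and $k$.}

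Indeed, by Theorem~\ref{t:join} the complex does not contain $[2r-1]^{*k+1}$. By \cite{Er64}, a $(k+1)$-uniform hypergraph on $n$ vertices with no complete $(k+1)$-partite subhypergraph with parts of size $t$ has $O(n^{k+1-t^{-k}})$ edges.

(b) Tverberg type result. \emph{Let $|P|=(d+2)(r-1)+1$. For each $S\subset P$ with $1\le|S|\le k+1$ let $C_S\subset M$ be a non-empty $(k-1)$-connected set, and suppose that $C_S\subset C_T$ for $S\subset T$. Then $C_{S_1}\cap\ldots\cap C_{S_r}\ne\varnothing$ for some pairwise disjoint $S_1,\ldots,S_r$.}

Indeed, as in \cite{PT19}, induction on skeleta gives a map of the $k$-skeleton of the simplex on $P$ that sends each face $S$ into $C_S$. Apply Theorem~\ref{t:skel} to this map.

(c) Helly type result. \emph{Consider a finite family of subsets of $M$ in which every non-empty intersection of members is $\lfloor d/2\rfloor$-connected. If any $d+2$ or fewer members have a common point, then all members have a common point.}

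Indeed, otherwise take a minimal subfamily with empty intersection, and a set $P$ of $d+3$ of its members. Let $C_S$ be the intersection of those members of the subfamily that are not in $S$. Then (b) for $r=2$ and $k=\lfloor d/2\rfloor+1$ gives a point lying in all members of the subfamily.
\end{remark}

\section{The Euler class and the diagonal class}\label{s:classes}

For a pair $(X,Y)$ of $\Sigma$-spaces let $H^*_\Sigma(X,Y)$ be the Borel cohomology, that is, the cohomology of $(E\Sigma\times_\Sigma X,\,E\Sigma\times_\Sigma Y)$; see \cite[Chapter~III]{Di87}. The coefficients are $\Z(j)$, the integers on which $\pi\in\Sigma$ acts by $(\sgn\pi)^j$. We omit them when $j$ is clear.

Let $e\in H^{r-1}_\Sigma(\mathrm{pt};\Z(1))$ be the Euler class of $W$. Then $e^j\in H^{(r-1)j}_\Sigma(\mathrm{pt};\Z(j))$ is the Euler class of $W^j$. We use the same symbol for its pullback to any $\Sigma$-space.

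If $r=p^a$ for a prime $p$, let $G=(\Z_p)^a$ be embedded into $\Sigma$ by its regular action. Let $\bar e\in H^{r-1}_G(\mathrm{pt};\Z_p)$ be the restriction of $e$ to $G$, reduced modulo $p$. (The twisting is trivial after this reduction.) If $e^j=0$ on $X$, then $\bar e^j=0$ on $X$.

We need the following standard facts.

\begin{enumerate}[label=(E\arabic*),leftmargin=12mm]
\item\label{E1} \emph{Suppose that $H^i(X,Y)=0$ for $i<s$. Then $H^i_\Sigma(X,Y;\Z(j))=0$ for $i<s$. Forgetting the action identifies $H^s_\Sigma(X,Y;\Z(j))$ with the invariant part of $H^s(X,Y)\otimes\Z(j)$.}

This follows from the spectral sequence of the Borel fibration.

\item\label{E2} \emph{If there is a $\Sigma$-equivariant map $X\to W^j-0$, then $e^j=0$ on $X$. The converse holds if $X$ is a free $\Sigma$-cell complex of dimension at most $(r-1)j$, and $(r-1)j\ge2$.}

Indeed, the Euler class is the primary obstruction to the existence of such a map. Under the dimension assumption it is the only obstruction.

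\item\label{E3} \emph{Let $X$ be the union of invariant open sets $X_1$ and $X_2$. If $\bar e^i=0$ on $X_1$ and $\bar e^j=0$ on $X_2$, then $\bar e^{i+j}=0$ on $X$.}

This follows by considering the relative cup product.

\item\label{E4} \emph{If $X$ is $((r-1)j-1)$-connected, then $\bar e^j\ne0$ on $X$.}

Indeed, $W$ is a sum of non-trivial one-dimensional representations of $G$, real for $p=2$ and complex for odd $p$. Their Euler classes are non-zero elements of a polynomial subring of $H^*_G(\mathrm{pt};\Z_p)$. So $\bar e^j\ne0$ on a point. By the connectivity, pullback to $X$ is injective in degrees at most $(r-1)j$.
\end{enumerate}

Put $\diag:=\{(x,\ldots,x)\}\subset M^r$.

\begin{lemma}[Diagonal class]\label{l:diag}
To each oriented $d$-manifold $M$ without boundary one can assign a class
\[
\tau_M\in H^{(r-1)d}_\Sigma(M^r,\,M^r-\diag;\ \Z(d)),
\]
naturally with respect to orientation-preserving open embeddings, so that the image $\delta_M\in H^{(r-1)d}_\Sigma(M^r)$ of $\tau_M$ has the following properties.
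\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\delta_{\R^d}=e^d$. Hence the restriction of $\delta_M$ to any point of $\diag$ is $e^d$.
\item Forgetting the action takes $\delta_M$ to $\pm\prod_{j=2}^rp_{1j}^*\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal is a closed locally flat submanifold of codimension $(r-1)d$. For an oriented chart $\R^d\subset M$ we have an equivariant identification
\[
\bigl((\R^d)^r,\ (\R^d)^r-\diag\bigr)=\R^d\times(W^d,\,W^d-0).
\]
By the Thom isomorphism theorem (see \cite[Chapter~VIII, \S11]{Do72}), the cohomology of $(M^r,M^r-\diag)$ vanishes in degrees below $(r-1)d$. In degree $(r-1)d$ there is a unique class that restricts to the standard generator for every oriented chart. By the uniqueness, $\pi\in\Sigma$ multiplies this class by $(\sgn\pi)^d$. So by \ref{E1} it has a unique equivariant lift $\tau_M$. The uniqueness also gives the naturality.

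For $M=\R^d$ the lift is the pullback of the equivariant Thom class of $W^d$. This proves (a).

For $j=2,\ldots,r$ pull back the Thom class of the diagonal of $M\times M$ by $p_{1j}$. The product of these classes lies in $H^{(r-1)d}(M^r,M^r-\diag)$. In each oriented chart it is the standard generator, up to a sign depending only on $r$ and $d$. So the uniqueness implies (b).
\end{proof}

\section{Proof of Theorem~\ref{t:nontr} (Non-triviality)}\label{s:nontr}

\begin{lemma}[Comparison; proved below]\label{l:comp}
Let $d$ be critical, let $K$ be a $(k-1)$-connected $k$-complex, and let $M$ be an oriented $d$-manifold without boundary. If $f\colon K\to M$ is a map with $A(f)=0$, then
\[
(f^r)^*\delta_M=e^d\quad\text{in}\quad H^{rk}_\Sigma(K^r;\Z(d)).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:nontr}]
Suppose that $f$ is an almost $r$-embedding with $A(f)=0$. Then $f^r$ maps $K^r_\Delta$ to $M^r-\diag$, where $\delta_M$ vanishes. So by Lemma~\ref{l:comp} we have $e^d=0$ on $K^r_\Delta$. The group $\Sigma$ permutes the cells of $K^r_\Delta$ freely, and $\dim K^r_\Delta\le rk=(r-1)d$. Hence by \ref{E2} there is an equivariant map $K^r_\Delta\to W^d-0$, contrary to the assumption.
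\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:comp}]
We may assume that $M$ is connected. Both $A(f)$ and $(f^r)^*\delta_M$ depend only on the homotopy class of $f$.

\smallskip
\emph{Construction of a Euclidean map $g$.}
Fix an oriented chart $\R^d\subset M$. The manifold $M$ is obtained from the complement of the open unit ball by attaching a $d$-cell. Since $k<d$, by cellular approximation we may assume that $0\notin fK$.

Let $K_+$ be obtained from $K$ by adding a new vertex $b$ and an edge joining $b$ to a vertex $v$ of $K$. Take a path in $M$ from $f(v)$ to $0$, and stop it when it first reaches $0$. Extend $f$ over the new edge by this path. The extension $f\colon K_+\to M$ satisfies $f^{-1}(0)=\{b\}$.

Choose an interior point $c$ of the new edge so that $f$ maps the segment $[c,b]$ into the chart. Define $g\colon K_+\to\R^d$ to be equal to $f$ on $[c,b]$, and to be the constant $f(c)$ elsewhere. Then $g^{-1}(0)=\{b\}$, and $g=f$ near $b$.

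It suffices to prove that the class
\[
u:=(f^r)^*\delta_M-e^d\ \in\ H^{rk}_\Sigma(K_+^r)
\]
is zero.

\smallskip
\emph{The restriction of $u$ to the fat wedge.}
Let $F\subset K_+^r$ be the set of tuples having at least one coordinate equal to $b$. Put $o:=(b,\ldots,b)$. Since $f^{-1}(0)=g^{-1}(0)=\{b\}$, each of $f^r$ and $g^r$ maps $F-o$ outside the diagonal. So we have classes
\[
(f^r|_F)^*\tau_M,\quad (g^r|_F)^*\tau_{\R^d}\ \in\ H^{rk}_\Sigma(F,F-o).
\]
On the invariant open neighborhood $U:=F\cap(c,b]^r$ of $o$ in $F$ the maps $f^r$ and $g^r$ coincide. So by the naturality of $\tau$ the two classes have the same restriction to $(U,U-o)$. By excision they are equal. Therefore in $H^{rk}_\Sigma(F)$ we have
\[
(f^r|_F)^*\delta_M=(g^r|_F)^*\delta_{\R^d}=e^d,
\]
where the second equality is Lemma~\ref{l:diag}(a). Thus $u|_F=0$. Hence $u$ is the image of some class $x\in H^{rk}_\Sigma(K_+^r,F)$.

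\smallskip
\emph{Proof that $x=0$.}
The pair $(K_+^r,F)$ is the $r$-th power of the pair $(K_+,b)$. The cohomology of the latter is free and concentrated in degree $k$. So by the K\"unneth formula $H^i(K_+^r,F)=0$ for $i\ne rk$. Consider the composition
\[
H^{rk}_\Sigma(K_+^r,F)\xrightarrow{\ (1)\ }H^{rk}(K_+^r,F)\xrightarrow{\ (2)\ }H^{rk}(K_+^r)\xrightarrow{\ (3)\ }H^{rk}(K^r).
\]
Here
\begin{itemize}[nosep]
\item the map (1) forgets the action, and is injective by \ref{E1};
\item the map (2) is an isomorphism, because the K\"unneth formula identifies it with the $r$-th tensor power of the isomorphism $H^k(K_+,b)\to H^k(K_+)$;
\item the map (3) is an isomorphism, because $K$ is a deformation retract of $K_+$.
\end{itemize}
The composition takes $x$ to the non-equivariant class underlying $u|_{K^r}$. The class underlying $e^d$ is zero, since it has positive degree and is pulled back from a point. So by Lemma~\ref{l:diag}(b) the image of $x$ is $\pm A(f)=0$. Hence $x=0$, and so $u=0$.
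\end{proof}

\section{Proofs of Theorems~\ref{t:skel} (Skeleton) and~\ref{t:join} (Joinpower)}\label{s:main}

We write points of the join $K^{*r}$ as $\lambda_1x_1\oplus\ldots\oplus\lambda_rx_r$, where $x_i\in K$, $\lambda_i\ge0$ and $\sum\lambda_i=1$. The \emph{deleted join} $K^{*r}_\Delta\subset K^{*r}$ is the union of the joins of $r$ pairwise disjoint, possibly empty, faces. Recall that the join of an $a$-connected complex and a $b$-connected complex is $(a+b+2)$-connected \cite[\S4.4]{Ma03}.

\begin{lemma}[Below the critical dimension]\label{l:sub}
Let $(r-1)d<rk$. Suppose that a $(k-1)$-connected complex $K$ has an almost $r$-embedding $f$ to an oriented $d$-manifold $M$ without boundary. Then $e^{d+1}=0$ on $K^{*r}_\Delta$.
\end{lemma}

\begin{proof}
Put $J:=K^{*r}$ and $s:=(r-1)(d+1)$. Let $J^\circ\subset J$ be the open set where all $\lambda_i$ are positive. Define an equivariant map
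\[
\varphi\colon J^\circ\to(M\times\R)^r\quad\text{by}\quad
\varphi(\lambda_1x_1\oplus\ldots\oplus\lambda_rx_r):=\bigl((fx_1,\lambda_1),\ldots,(fx_r,\lambda_r)\bigr).
\]
The set $Z:=\varphi^{-1}(\diag)$ is a closed subset of the copy of $K^r$ where all $\lambda_i$ equal $1/r$. So $Z$ is compact, and by excision
\[
\varphi^*\tau_{M\times\R}\in H^s_\Sigma(J^\circ,J^\circ-Z)\cong H^s_\Sigma(J,J-Z).
\]
Let $w\in H^s_\Sigma(J)$ be the image of this class. Since $f$ is an almost $r$-embedding, $K^{*r}_\Delta\subset J-Z$. Hence $w=0$ on $K^{*r}_\Delta$.

It remains to show that $w=e^{d+1}$. Take $v\in K$ and the fixed point $o:=\frac1rv\oplus\ldots\oplus\frac1rv$. By Lemma~\ref{l:diag}(a), $w|_o=e^{d+1}$. So $w-e^{d+1}$ comes from $H^s_\Sigma(J,o)$. This group is zero by \ref{E1}, because $J$ is $(rk+r-2)$-connected and
\[
s=(r-1)d+r-1\le rk+r-2.\qedhere
\]
\end{proof}

In the rest of this section $r$ is a prime power. The next lemma is known; cf.~\cite[\S3.3, \S3.4]{BMZ11}.

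\begin{lemma}[From products to joins]\label{l:pj}
If $\bar e^d=0$ on $K^r_\Delta$, then $\bar e^{d+1}=0$ on $K^{*r}_\Delta$.
\end{lemma}

\begin{proof}
The subset of $K^{*r}_\Delta$ where all $\lambda_i$ are positive maps equivariantly to $K^r_\Delta$, so $\bar e^d=0$ on it. The subset where the $\lambda_i$ are not all equal maps equivariantly to $W-0$ by $(\lambda_i-1/r)_i$, so $\bar e=0$ on it. These two open sets cover $K^{*r}_\Delta$. Apply \ref{E3}.
\end{proof}

\begin{lemma}[Deleted join]\label{l:dj}
Let $(r,k,d)$ be admissible. If a $(k-1)$-connected $k$-complex $K$ has an almost $r$-embedding to a $d$-manifold, then $\bar e^{d+1}=0$ on $K^{*r}_\Delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:or} we may assume that the manifold is oriented and has no boundary. If $(r-1)d<rk$, apply Lemma~\ref{l:sub}. Otherwise $d$ is critical and $r\ge3$. Then Lemma~\ref{l:van} and Theorem~\ref{t:nontr} give an equivariant map $K^r_\Delta\to W^d-0$. Now apply \ref{E2} and Lemma~\ref{l:pj}.
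\end{proof}

\begin{lemma}[Constraint]\label{l:constr}
Let $(r-1)d\le rk$, $N:=(d+2)(r-1)$ and $K:=\Delta_N^k$. Then $\bar e^{d+1}\ne0$ on $K^{*r}_\Delta$.
\end{lemma}

\begin{proof}
Put $X:=K^{*r}_\Delta$ and $Y:=(\Delta_N)^{*r}_\Delta$. The complex $Y$ is the join of $N+1$ copies of an $r$-point set, so it is $(N-1)$-connected. Hence by \ref{E4} we have $\bar e^{d+2}\ne0$ on $Y$.

Let $\rho\colon\Delta_N\to\R$ be the distance to $K$. Let $\psi\colon Y\to W$ send $\lambda_1x_1\oplus\ldots\oplus\lambda_rx_r$ to the orthogonal projection of the vector $(\lambda_i\rho(x_i))_i\in\R^r$. This map is continuous and equivariant. We have
\[
N+1=(r-1)d+2r-1<r(k+2).
\]
So among any $r$ pairwise disjoint faces of $\Delta_N$ one has at most $k+1$ vertices. Thus at each point of $Y$ one of the numbers $\lambda_i\rho(x_i)$ is zero. At a zero of $\psi$ these numbers are equal, so they all vanish, and the point lies in $X$. Hence by \ref{E2} we have $\bar e=0$ on $Y-X$.

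Suppose that $\bar e^{d+1}=0$ on $X$. The subcomplex $X$ is an equivariant retract of an invariant open neighborhood, so $\bar e^{d+1}=0$ on this neighborhood. Then by \ref{E3} we have $\bar e^{d+2}=0$ on $Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:skel}]
The triple $(r,d,d)$ is admissible. So, passing to the $d$-skeleton if necessary, we may assume that $k\le d$. Put $N:=(d+2)(r-1)$. Then $\Delta_N^k$ is a $(k-1)$-connected $k$-complex. By Lemmas~\ref{l:dj} and~\ref{l:constr} it has no almost $r$-embedding to $M$. Hence neither has $\Delta_n^k$ for $n\ge N$.

The converse is given by a standard construction. Let $n<N$. Map the $n+1$ vertices of $\Delta_n$ to the $d+2$ vertices of $\Delta_{d+1}$ so that each vertex has at most $r-1$ preimages. This defines a simplicial map $h\colon\Delta_n^k\to\Delta_{d+1}^k$. If the faces $h\sigma_1,\ldots,h\sigma_r$ have a common point, then they have a common vertex. Each $\sigma_i$ contains a preimage of this vertex, so two of the $\sigma_i$ intersect. Thus $h$ is an almost $r$-embedding. For $k=d$ its target is $S^d$. For $k<d$ its target is a proper subset of $S^d$, so it embeds into $\R^d$, and hence into $M$.
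\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:join}]
The complex $K:=[2r-1]^{*k+1}$ is a $(k-1)$-connected $k$-complex. Its deleted join $K^{*r}_\Delta$ is the join of $k+1$ copies of the $r\times(2r-1)$ chessboard complex. This chessboard complex is $(r-2)$-connected \cite{BLVZ}. So $K^{*r}_\Delta$ is $(rk+r-2)$-connected. Since $(r-1)(d+1)-1\le rk+r-2$, by \ref{E4} we have $\bar e^{d+1}\ne0$ on $K^{*r}_\Delta$. Now apply Lemma~\ref{l:dj}.
\end{proof}

\section{Construction of Example~\ref{e:blow}}\label{s:example}

In this section $r=3$, $G=\Z_3$, and $K:=\Delta_{16}^4$ is the skeleton of the standard simplex in $\R^{17}$. We remove the triple points of a generic map $K\to\R^6$ by blowing them up. This changes the faces of $K$, but preserves the obstruction in $\R^6$.

\smallskip
\emph{A generic map.}
A generic linear map $g\colon\R^{17}\to\R^6$ is injective on each face of $K$. Three distinct collinear points of $K$ lie in one face, namely in the smallest face containing the middle point. So three distinct points of $K$ with the same image are not collinear.

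For non-collinear $x,y,z$ the linear map $g\mapsto(gx-gy,\,gx-gz)\in\R^{12}$ is onto. So by Sard's theorem we may assume that, for any three open faces of $K$, zero is a regular value of the map
\[
(x,y,z)\mapsto(gx-gy,\,gx-gz)
\]
on the set of non-collinear triples in the product of these faces. A zero can then occur only if all three faces have dimension $4$, and it is unique because the map is affine.

Hence only finitely many points have three or more preimages in $K$. Near each such point, $gK$ is a union of $4$-planes, any three of which meet transversely at this point only. Shift these planes near the point by small generic vectors, using a cut-off function. We obtain a map $g\colon K\to\R^6\subset S^6$ with no quadruple points and finitely many triple points. Near each triple point there is a real affine identification $\R^6\cong\CC^3$ under which $g$ is the inclusion of the three coordinate hyperplanes.

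\smallskip
\emph{The complex and the manifold.}
Using these coordinates, let $M$ be the complex blow-up of $S^6$ at all triple points. Let $\pi\colon L\to K$ be the complex blow-up of the $4$-faces at all preimages of these points. For a face $\sigma$ of $K$ put $\sigma':=\pi^{-1}\sigma$. If $\dim\sigma<4$, then $\sigma'=\sigma$. If $\dim\sigma=4$, then $\sigma'$ is a connected sum of $\sigma$ with copies of $\pm\CC P^2$. So $\sigma'$ is a simply connected oriented manifold with boundary $\partial\sigma$, and $\pi\colon\sigma'\to\sigma$ has degree one. By the Seifert--van Kampen theorem $L$ is simply connected. Triangulate $L$ so that each $\sigma'$ is a subcomplex.

The map $g$ lifts to a map $L\to M$. Over a triple point, the lift takes the three exceptional spheres of $L$ homeomorphically to the three coordinate lines of the exceptional plane $\CC P^2\subset M$. These lines have no common point. So the lift has no triple points, and in particular is an almost $3$-embedding.

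\smallskip
\emph{Proof that $L$ has no almost $3$-embedding to $\R^6$.}
Put $P:=K^3_\Delta$. By Lemmas~\ref{l:constr} and~\ref{l:pj} we have $\bar e^6\ne0$ on $P$. Let $P'\subset L^3_\Delta$ be the union of the products $\sigma_1'\times\sigma_2'\times\sigma_3'$ over all triples of pairwise disjoint faces of $K$. The group $G$ acts freely on $P$ and on $P'$, so their equivariant cohomology is the cohomology of the quotients.

In a cellular chain of $P$, replace each cell $\sigma_1\times\sigma_2\times\sigma_3$ by the fundamental chain of $\sigma_1'\times\sigma_2'\times\sigma_3'$. This operation commutes with $G$. It commutes with the boundary operator because $\partial\sigma'=\partial\sigma$. Since each map $\sigma'\to\sigma$ has degree one, the operation induces a right inverse of
\[
(\pi^3)_*\colon H_{12}(P'/G;\Z_3)\to H_{12}(P/G;\Z_3).
\]
So the dual map in cohomology is injective. Hence $\bar e^6\ne0$ on $P'$, and therefore on $L^3_\Delta$.

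An almost $3$-embedding $h\colon L\to\R^6$ would give an equivariant map
\[
L^3_\Delta\xrightarrow{\ h^3\ }(\R^6)^3-\diag\longrightarrow W^6-0 .
\]
By \ref{E2} this is impossible. \qed

\end{document}
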